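\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\B{{\mathfrak B}}
\def\SG{{\mathcal T}}
\def\A{{\mathcal A}}
\def\tors{{\rm tors}}

\begin{document}

\title[Coinvariants and Tamagawa numbers]{Coinvariants of $\Z[F]$-lattices
and Tamagawa numbers of semistable abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Betts and Dokchitser on the fixed
points of an endomorphism $F$ on a lattice quotient $\Lambda/e\Lambda'$.
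Counting coinvariants in place of invariants turns their formulae into
multiplicativity of the index in the single group $\Lambda/(F-1)\Lambda$.
We deduce their description of the Tamagawa numbers of semistable abelian
varieties in totally ramified extensions, in towers, and up to squares in
arbitrary extensions. The algebra uses no cohomology and no exact sequences.
\end{abstract}

\maketitle

\section{Introduction}

The Tamagawa number of a semistable abelian variety over a $p$-adic field
counts the points fixed by Frobenius on a quotient of two lattices. Enlarging
the field rescales one lattice and raises Frobenius to a power, so the effect
on the Tamagawa number is a matter of algebra. Betts and Dokchitser \cite{BD}
solved this algebraic problem, exactly for the rescaling and up to squares in
general, and applied the answer to the $p$-parity conjecture. The purpose of
this note is to give a simpler proof of their main theorem, in both its
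algebraic and its arithmetic form.

\subsection{Algebraic setting}

Let $\Lambda$ be a lattice with an endomorphism $F$, and let
$\Lambda'\subseteq\Lambda$ be an $F$-stable sublattice of finite index. Put
$V=\Lambda\otimes\Q$ and $D=F-1$. The invariants introduced in \cite{BD} are
\[
 \B=\frac{\Lambda+D^{-1}\Lambda'}{\Lambda+V^F},\qquad
 \SG=\frac{\Lambda}{\Lambda^F+(\Lambda\cap DV)},\qquad
 \SG'=\frac{\Lambda'}{\Lambda'^F+(\Lambda'\cap DV)},
\]
where $D^{-1}\Lambda'$ is the preimage of $\Lambda'$ in $V$.

\begin{theorem}[{Betts--Dokchitser \cite[\S1.1]{BD}}]\label{thm:A}
Assume that $\ker D=\ker D^2$, and let $\pm(t-1)^rp(t)$, with $p(1)>0$, be the
characteristic polynomial of $F$.

{\rm(i)} The groups $\B$ and $\SG'$ are finite, $|\B|\cdot|\SG'|$ divides
$p(1)$, and
\[
 \bigl|(\Lambda/\Lambda')^F\bigr|
 =[\Lambda^F:\Lambda'^F]\cdot\frac{p(1)}{|\B|\cdot|\SG'|}.
\]

{\rm(ii)} For every integer $e\ge1$,
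\[
 \bigl|(\Lambda/e\Lambda')^F\bigr|
 =\bigl|(\Lambda/\Lambda')^F\bigr|\cdot|\B[e]|\cdot e^r .
\]

{\rm(iii)} Suppose that $\Lambda$ and $\Lambda'$ are dual under a
non-degenerate symmetric $F$-invariant pairing on $V$. Then $\SG\simeq\SG'$,
there is a perfect antisymmetric pairing on $\B$, and each of $|\B|$ and
$|\B[e]|$ is a square or twice a square.
\end{theorem}

The idea of the proof is that an endomorphism of a finite abelian group has
kernel and cokernel of equal order. So if $M$ is the image of $\Lambda'$ in
$C=\Lambda/D\Lambda$, then
\[
 \bigl|(\Lambda/e\Lambda')^F\bigr|=[C:eM]=[C:M]\cdot[M:eM].
\]
Since $M\simeq\Z^r\oplus\B$, this is already (ii); see
Theorem~\ref{thm:growth}. Part (i) comes from computing the index of
$\Lambda'^F$ in $C$ in two ways (Theorem~\ref{thm:exact}). Part (iii) is
Theorem~\ref{thm:pairing} together with Corollary~\ref{cor:Be}.

The argument in \cite{BD} establishes (i) first, using a four-term exact
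sequence and a Smith normal form computation, and deduces (ii) from it. For
(iii) it develops a duality theory for sums of a subspace and a lattice. The
journal version \cite{BD19}, which we quote through Morgan's account
\cite[\S3]{Mor}, treats a finite cyclic group $G=\langle F\rangle$ and defines
$\B$ as the image of $H^1(G,\Lambda')$ in $H^1(G,\Lambda)$. The fixed points
are then counted with the long exact cohomology sequence. Such sequences are
the usual tool for Tamagawa numbers; see \cite{BL,Bet,Dok}. Our description of
$\B$ as the torsion of $M$ is the cohomological one in other words. The gain
comes from keeping the free part of $M$ as well. That part supplies the factor
$e^r$, so that (ii) needs neither (i) nor a cohomological substitute for it,
and in fact holds for every endomorphism $F$.

The pairing that we put on $\B$ is the one found in \cite[\S2.3]{BD}. Up to
conventions it is the Wall form of the isometry $F$ reduced modulo $\Z$
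(see \cite{Wall} and \cite[\S1]{MP}), and we obtain its antisymmetry from the
classical formula for the symmetrisation of that form.

\subsection{Tamagawa numbers}

A semistable abelian variety $A$ over a $p$-adic field $K$ gives rise to a
triple $(\Lambda,\Lambda',F)$ as above, with $F$ the Frobenius element
(see \S\ref{ss:char}). We write $\B_{A/K}$ for its group $\B$. The ranks of
$\Lambda$ and $\Lambda^F$ are called the \emph{toric dimension} and the
\emph{split toric dimension} of $A/K$.

\begin{theorem}[{Betts--Dokchitser \cite[\S1.2]{BD}}]\label{thm:B}
Let $A$ be a semistable abelian variety over a finite extension $K$ of $\Q_p$,
with toric dimension $d$ and split toric dimension $r$.

{\rm(i)} For $L/K$ totally ramified of degree $e$, we have
$c_{A/L}=c_{A/K}\cdot|\B_{A/K}[e]|\cdot e^r$.

{\rm(ii)} Let $K\subset L_1\subset L_2\subset\cdots$ be finite extensions,
with ramification degrees $e_k$ over $K$. There are integers $\kappa$ and
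$r_\infty$ such that, for all large $k$, the split toric dimension of $A/L_k$
is $r_\infty$ and $c_{A/L_k}=\kappa\cdot e_k^{r_\infty}$.

{\rm(iii)} Suppose that $A$ is principally polarised, and let $L/K$ be finite,
with ramification degree $e$ and residue degree $f$. Up to rational squares,
\[
 c_{A/L}\sim
 \begin{cases}
  c_{A/K}\cdot e^r & \text{if $f$ and $e$ are odd},\\
  c_{A/K}\cdot|\B_{A/K}|\cdot e^r & \text{if $f$ is odd and $e$ is even},\\
  c_{A/K^{nr}}\cdot e^d & \text{if $f$ is even}.
 \end{cases}
\]
\end{theorem}

This is proved in \S\ref{ss:ext}. As in \cite{BD}, the geometric input is
Grothendieck's description of the component group. We use no polarisation in
(i) and (ii), whereas \cite{BD} assumes a principal one in (i) and removes it
from (ii) by Zarhin's trick. For (iii) we keep the device of making alternating
forms out of powers of Frobenius, which is due to T.~and V.~Dokchitser
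\cite[\S3.5]{DD} and was developed in \cite[\S2.4]{BD}. For odd $f$, a one-line
computation with the $(-1)$-eigenvectors of $F$ replaces the argument with
comaximal ideals given in \cite{BD}. We do not revisit the applications made
there to the parity conjecture, or the classification in toric dimension~$2$.

\subsection{Notation}

A \emph{lattice} is a free abelian group of finite rank. Two lattices spanning
$V$ are \emph{dual} under a pairing $(\cdot,\cdot):V\times V\to\Q$ if each
consists of the vectors that pair integrally with the other. Pairings on a
finite abelian group take values in $\Q/\Z$, and are \emph{perfect} if both
kernels are trivial. We also use:

\smallskip
\begin{tabular}{ll}
$X^F$ & the elements of $X$ fixed by $F$\\
$X[\alpha]$ & the kernel on $X$ of an integer or endomorphism $\alpha$\\
$a\sim b$ & $a/b$ is the square of a non-zero rational number\\
$c_{A/K}$ & the Tamagawa number of $A/K$\\
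$K^{nr}$ & the maximal unramified extension of $K$.
\end{tabular}

\section{Coinvariants of $\Z[F]$-lattices}

In this section we prove Theorem~\ref{thm:A} and the results modulo squares
that are needed for Theorem~\ref{thm:B}. The hypothesis $\ker D=\ker D^2$ is in
force only where it is stated. We put $r=\dim V^F$; under that hypothesis, this
agrees with the $r$ of Theorem~\ref{thm:A}.

\subsection{The group $\B$ and rescaling}

\begin{notation}
We write
\[
 C=\Lambda/D\Lambda,\qquad M=(\Lambda'+D\Lambda)/D\Lambda\subseteq C,\qquad
 N=\Lambda'\cap DV.
\]
\end{notation}

\begin{lemma}\label{lem:M}
The torsion subgroup $M_\tors$ is the image of $N$ in $C$, and
\[
 \B\simeq M_\tors\simeq N/(\Lambda'\cap D\Lambda),\qquad
 M/M_\tors\simeq\Lambda'/N\simeq\Z^r.
\]
In particular, $\B$ is finite and $M\simeq\Z^r\oplus\B$.
\end{lemma}

\begin{proof}
A vector has a non-zero multiple in $D\Lambda$ exactly when it lies in $DV$.
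Hence $M_\tors=(N+D\Lambda)/D\Lambda\simeq N/(\Lambda'\cap D\Lambda)$, and
$M/M_\tors\simeq\Lambda'/N$ is a lattice spanning the $r$-dimensional space
$V/DV$. Finally, $D$ maps $\Lambda+D^{-1}\Lambda'$ onto $D\Lambda+N$, and the
preimage of $D\Lambda$ is $\Lambda+V^F$. So $D$ induces $\B\simeq M_\tors$.
\end{proof}

\begin{theorem}\label{thm:growth}
For every $e\ge1$,
\[
 \bigl|(\Lambda/e\Lambda')^F\bigr|=[C:eM]
 =\bigl|(\Lambda/\Lambda')^F\bigr|\cdot|\B[e]|\cdot e^r.
\]
\end{theorem}

\begin{proof}
On the finite group $\Lambda/e\Lambda'$, the map $D$ has kernel
$(\Lambda/e\Lambda')^F$ and cokernel $C/eM$. This gives the first equality.
Now $[C:eM]=[C:M][M:eM]$. The first factor is $|(\Lambda/\Lambda')^F|$ by the
case $e=1$, and the second is $e^r|\B/e\B|=e^r|\B[e]|$ by Lemma~\ref{lem:M}.
\end{proof}

\begin{example}
An elliptic curve with non-split reduction of type ${\rm I}_n$ has
$\Lambda=\Z$, $\Lambda'=n\Z$ and $F=-1$. Here $C=\Z/2\Z$, and $\B\simeq M=nC$.
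The index $[C:eM]$ is $1$ for odd $en$ and $2$ for even $en$, which is the
familiar Tamagawa number for non-split ${\rm I}_{en}$.
\end{example}

\subsection{The group $\SG'$ and the number of fixed points}

\begin{theorem}\label{thm:exact}
Assume that $\ker D=\ker D^2$, and let $p(t)$ be as in Theorem~\ref{thm:A}.
Then $\SG'$ is finite, $|\B|\cdot|\SG'|$ divides $p(1)$, and
\[
 \bigl|(\Lambda/\Lambda')^F\bigr|\cdot|\B|\cdot|\SG'|
 =p(1)\cdot[\Lambda^F:\Lambda'^F].
\]
\end{theorem}

\begin{proof}
The hypothesis says that $V^F\cap DV=0$, so we may regard $\Lambda^F$ and
$\Lambda'^F$ as subgroups of $C$. The determinant of $D$ on $V/V^F$ is
$\pm p(1)$. Taking its cokernel on the lattices $\Lambda/\Lambda^F$ and
$\Lambda'/\Lambda'^F$ gives
\[
 [\Lambda:\Lambda^F+D\Lambda]=p(1)=[\Lambda':\Lambda'^F+D\Lambda'].
\]
The first equality says that $[C:\Lambda^F]=p(1)$. The second shows that
$[M:\Lambda'^F]$ divides $p(1)$, because $M$ is a quotient of
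$\Lambda'/D\Lambda'$.

The torsion-free group $\Lambda'^F$ meets $M_\tors\simeq\B$ trivially, and
$M/(\Lambda'^F+M_\tors)\simeq\Lambda'/(\Lambda'^F+N)=\SG'$ by
Lemma~\ref{lem:M}. Thus $[M:\Lambda'^F]=|\B|\cdot|\SG'|$, which proves the
first two claims. The formula is now the identity
\[
 [C:M]\cdot[M:\Lambda'^F]=[C:\Lambda^F]\cdot[\Lambda^F:\Lambda'^F].\qedhere
\]
\end{proof}

\subsection{Dual lattices}

\begin{theorem}\label{thm:pairing}
Suppose that $\Lambda$ and $\Lambda'$ are dual under a non-degenerate symmetric
$F$-invariant pairing $(\cdot,\cdot)$ on $V$. Then $\B$ has a perfect
antisymmetric pairing. If $\ker D=\ker D^2$, then also $\SG\simeq\SG'$.
\end{theorem}

\begin{proof}
Expanding $(Fu,Fv)=(u,v)$ gives
\begin{equation}\label{eq:wall}
 (Du,v)+(Dv,u)=-(Du,Dv)\qquad\text{for all }u,v\in V.
\end{equation}
Taking $u\in V^F$ and comparing dimensions, we find that $V^F=(DV)^\perp$.
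Hence
\[
 \langle Du,Dv\rangle=(Du,v)\bmod\Z\qquad(Du,Dv\in N)
\]
is a well-defined pairing on $N$. It is antisymmetric by \eqref{eq:wall},
since $(Du,Dv)\in(\Lambda',\Lambda)\subseteq\Z$.

An element $Dv\in N$ is in its kernel if and only if $(N,v)\subseteq\Z$. As
$\Lambda'/N$ is free, every homomorphism $N\to\Z$ extends to $\Lambda'$, and so
is given by pairing with an element of $\Lambda$. As $N$ spans $DV$, the
condition therefore reads $v\in\Lambda+(DV)^\perp=\Lambda+V^F$, that is,
$Dv\in D\Lambda$. We obtain a perfect pairing on
$N/(\Lambda'\cap D\Lambda)\simeq\B$.

Now assume that $\ker D=\ker D^2$. Then $V=V^F\oplus DV$ is an orthogonal sum,
and the projection $\pi$ onto $V^F$ is self-adjoint. Pair $x\in\Lambda$ with
$y\in\Lambda'$ by $(\pi x,y)=(x,\pi y)\bmod\Z$. By duality, the two kernels are
\[
 \{x:\pi x\in\Lambda\}=\Lambda^F+(\Lambda\cap DV),\qquad
 \{y:\pi y\in\Lambda'\}=\Lambda'^F+(\Lambda'\cap DV).
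\]
So we have a pairing $\SG\times\SG'\to\Q/\Z$ with trivial kernels. Since $\SG'$
is finite, it follows that $\SG\simeq\Hom(\SG',\Q/\Z)\simeq\SG'$.
\end{proof}

\subsection{Orders modulo squares}

Both results of this subsection rest on the following standard fact.

\begin{lemma}\label{lem:square}
Let $\A$ be a finite abelian group with a perfect pairing
$\langle\cdot,\cdot\rangle$. If an endomorphism $\alpha$ of $\A$ satisfies
$\langle\alpha x,x\rangle=0$ for all $x$, then $|\alpha\A|$ is a square.
\end{lemma}

\begin{proof}
The form $\langle\alpha x,y\rangle$ is alternating with kernel $\A[\alpha]$, so
it is perfect on $\A/\A[\alpha]\simeq\alpha\A$. A maximal isotropic subgroup
$I$ equals $I^\perp$, because adjoining an element of $I^\perp$ to $I$ keeps it
isotropic. Hence $|\alpha\A|=|I|\cdot|I^\perp|=|I|^2$.
\end{proof}

\begin{corollary}\label{cor:Be}
Let $\A$ be a finite abelian group with a perfect antisymmetric pairing. Then
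$|\A[e]|\sim|\A|$ for even $e$, and $|\A[e]|\sim1$ for odd $e$. Moreover,
$|\A|$ is a square or twice a square.
\end{corollary}

\begin{proof}
We have $2\langle x,x\rangle=0$, so for even $e$ the lemma shows that
$|\A|/|\A[e]|=|e\A|$ is a square. In particular $|\A|\sim|\A[2]|$, which is a
power of $2$. For odd $e$, we get $|\A[e]|=|\A[2e]|/|\A[2]|\sim1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. It remains to see what happens
when $F$ is replaced by a power.

\begin{proposition}\label{prop:f}
Let $\A$ be a finite abelian group with a perfect symmetric pairing, and let
$F$ be an automorphism preserving the pairing. For $f\ge1$, we have
$|\A^{F^f}|\sim|\A|$ if $f$ is even, and $|\A^{F^f}|\sim|\A^F|$ if $f$ is odd.
\end{proposition}

\begin{proof}
Put $\A_f=(F^f-1)\A$, so that $|\A^{F^f}|=|\A|/|\A_f|$. Since
$\langle F^kx,x\rangle=\langle x,F^{-k}x\rangle=\langle F^{-k}x,x\rangle$,
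Lemma~\ref{lem:square} applies to any sum of the endomorphisms
$\alpha_k=F^k-F^{-k}$. If $f=2k$, then $\A_f=\alpha_k\A$ has square order, as
required.

If $f=2k+1$, then $(F+1)(F^f-1)=F^{k+1}(\alpha_k+\alpha_{k+1})$. So $(F+1)\A_f$
has square order, and $|\A_f|\sim|\A_f[F+1]|$. It now suffices to show that
$\A_f[F+1]=\A_1[F+1]$. Clearly $\A_f\subseteq\A_1$. Conversely, if $x=(F-1)y$
and $Fx=-x$, then
\[
 x=(1+F+\dots+F^{f-1})x=(F^f-1)y\in\A_f.\qedhere
\]
\end{proof}

\section{Tamagawa numbers}

We now pass to abelian varieties. After recalling how the lattices arise, we
read off Theorem~\ref{thm:B} from the previous section.

\subsection{The character groups}\label{ss:char}

\begin{notation}
Let $K/\Q_p$ be finite and let $A/K$ be a semistable abelian variety. Write $X$
and $X^t$ for the character groups of the maximal tori in the geometric special
fibres of the N\'eron models of $A$ and of its dual. These are lattices on
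which the Frobenius element $F$ acts with finite order. Put
$\Lambda=\Hom(X,\Z)$ and $\Lambda'=X^t$.
\end{notation}

We use the following results of Grothendieck \cite[\S\S10--11]{SGA}; see also
\cite[\S3.5.1]{DD}.
\begin{itemize}
\item[(a)] The monodromy pairing $X\times X^t\to\Z$ is $F$-invariant and embeds
$\Lambda'$ in $\Lambda$ with finite index. The quotient $\Lambda/\Lambda'$ is
$F$-equivariantly isomorphic to the component group of the geometric special
fibre of the N\'eron model of~$A$.
\item[(b)] Over a finite extension $L/K$ with ramification degree $e$ and
residue degree $f$, the groups $X$ and $X^t$ stay the same, the pairing is
multiplied by $e$, and Frobenius acts as $F^f$.
\item[(c)] A principal polarisation identifies $X^t$ with $X$, compatibly with
$F$, and makes the monodromy pairing symmetric. Thus $\Lambda$ and $\Lambda'$
are then dual in the sense of Theorem~\ref{thm:pairing}.
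\end{itemize}
The Tamagawa number is the number of rational points of the component group, so
\begin{equation}\label{eq:c}
 c_{A/L}=\bigl|(\Lambda/e\Lambda')^{F^f}\bigr|,\qquad
 c_{A/K^{nr}}=[\Lambda:\Lambda'].
\end{equation}

\subsection{Variation in field extensions}\label{ss:ext}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Combine Theorem~\ref{thm:growth} with \eqref{eq:c} for $f=1$.

(ii) Let $f_k$ be the residue degree of $L_k/K$. The automorphisms $F^{f_k}$ of
$\Lambda$ generate a descending chain of finite cyclic groups. For large $k$
they therefore all generate the same group $\langle F_\infty\rangle$, and
$A/L_k$ has split toric dimension $r_\infty=\rk\Lambda^{F_\infty}$. Let
$\B_\infty$ be the group $\B$ of $(\Lambda,\Lambda',F_\infty)$. For such $k$,
Theorem~\ref{thm:growth} and \eqref{eq:c} give
\[
 c_{A/L_k}=\bigl|(\Lambda/\Lambda')^{F_\infty}\bigr|\cdot
 |\B_\infty[e_k]|\cdot e_k^{r_\infty}.
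\]
As $e_k$ divides $e_{k+1}$, the subgroups $\B_\infty[e_k]$ form an ascending
chain in a finite group, and this chain stabilises.

(iii) By (c), the formula $e^{-1}(x,y)\bmod\Z$ defines a perfect symmetric
$F$-invariant pairing on $\A=\Lambda/e\Lambda'$. Apply Proposition~\ref{prop:f}
and \eqref{eq:c}. For even $f$ we get
$c_{A/L}\sim|\A|=c_{A/K^{nr}}\cdot e^d$. For odd $f$ we get
\[
 c_{A/L}\sim|\A^F|=c_{A/K}\cdot|\B_{A/K}[e]|\cdot e^r,
\]
by Theorem~\ref{thm:growth}. Finally, Theorem~\ref{thm:pairing} and
Corollary~\ref{cor:Be} show that $|\B_{A/K}[e]|\sim1$ for odd $e$, and that
$|\B_{A/K}[e]|\sim|\B_{A/K}|$ for even $e$.
\end{proof}

\end{document}
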